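\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{strategy}[theorem]{Strategy}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\op}{\operatorname}

\title{Brill-Noether Theory for Rank Two Bundles\\ on Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the dimension of every Brill-Noether locus of stable rank two bundles with canonical determinant on a general smooth plane curve. To do so we stratify the moduli space by the Hilbert function. We decide which strata are non-empty and prove that each of these is smooth and irreducible of an explicit dimension. We also prove a theorem of the same shape for the general fiber of the Hitchin map of any semisimple group over the projective line.
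\end{abstract}

\section{Introduction}
Let $C$ be a smooth complex projective curve of genus $g$ with canonical bundle $K$. In the moduli space of stable rank two bundles with determinant $K$ consider the loci
\[
B^k(C)=\{V: h^0(V)\geq k\}.
\]
Bertram and Feinberg \cite{BF} and Mukai \cite{Mukai} found that their expected dimension is $3g-3-\binom{k+1}{2}$. Teixidor i Bigas \cite{Teixidor} proved that on a general curve they have this dimension whenever they are non-empty. On special curves the prediction fails, and one has to ask what replaces it.

Here we answer this question for general plane curves. A smooth plane curve $C$ of degree $n$ comes with a cover $\psi:C\to\PP^1$ of degree $n$, the projection from an exterior point. For line bundles the answer is recent:

\begin{theorem}[{Larson, Vemulapalli \cite[Theorem 1.1]{LV}}]\label{thm:LV}
Let $C$ be a general plane curve of degree $n$ and let $e_1\geq\dots\geq e_n$. There is a line bundle $L$ with $\psi_*L\cong\bigoplus\OO(e_i)$ if and only if $e_i-e_{i+1}\leq1$ for all $i$. These line bundles form a smooth variety of pure dimension $g-\#\{(i,j):e_i-e_j\geq2\}$.
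\end{theorem}

In rank two less is known. Lange and Newstead \cite{LNe} computed the Clifford index of a plane curve, and Feyzbakhsh and Li \cite{FL} bounded the number of sections of its semistable bundles. Beauville \cite{Beauville} related rank two bundles to Pfaffian representations of $C$, and Buckley and Ko\v{s}ir \cite{BK} used this to parametrize the bundles with determinant $K$ and no sections. To our knowledge the dimension of $B^k(C)$ has been known only for small $n$ or small $k$.

Fix $n\geq4$. To a subset $T=\{t_1>\dots>t_l\}$ of $\{1,\dots,n-1\}$ we attach the numbers $a_i=\#\{t\in T:t\geq i\}$ and the bundle
\[
E_T=\bigoplus_{i=1}^n\OO_{\PP^1}(a_i)\oplus\OO_{\PP^1}(-a_i).
\]
A rank two bundle $V$ with determinant $K$ has \textbf{type} $T$ if $\psi_*V(1)\cong E_T$. Equivalently,
\begin{equation}\label{eq:hilbert}
h^0(V(-j))=t_{j+1}+\dots+t_l\qquad\text{for all }j\geq0,
\end{equation}
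so the type does not depend on the projection. We write $U^T(C)$ for the locus of stable bundles of type $T$. Let $c(T)$ be the largest $c$ such that $c-1$ and $c$ both lie in $T$, and put $c(T)=1$ if there is none. Define
\begin{align*}
d(T)&=nl-\binom n2+\sum_{1\leq i<c(T),\ i\notin T}(n-i),\\
u(T)&=\sum_{a_i>0}(2a_i-1)+\#\{i<j:a_i+a_j\geq2\}+\#\{i<j:a_i-a_j\geq2\}.
\end{align*}
Our main result is proved in Sections \ref{section:loci} and \ref{section:stability}.

\begin{thmA}
Let $C$ be a general plane curve of degree $n\geq4$. Every stable rank two bundle with determinant $K$ has type $T$ for some $T\subset\{1,\dots,n-1\}$. The locus $U^T(C)$ is non-empty if and only if $d(T)<0$. In this case it is smooth and irreducible of dimension $3g-3-u(T)$.
\end{thmA}

Every type is realized by a direct sum of line bundles, so the main work lies in deciding stability. This step has no counterpart in Theorem \ref{thm:LV}. In Section \ref{section:bn} we deduce:

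\begin{thmB}
Let $C$ be a general plane curve of degree $n\geq4$. Then $B^k(C)$ is non-empty if and only if $k\leq(n^2-4)/4$ for even $n$ and $k\leq(n^2-9)/4$ for odd $n$. In this case
\[
\dim B^k(C)=3g-3-\min\Big\{u(T):d(T)<0,\ \sum_{t\in T}t\geq k\Big\}.
\]
\end{thmB}

The proof views $V$ as a point in a fiber of a Hitchin map over $\PP^1$. In Section \ref{section:cameral} we treat the Hitchin map of an arbitrary connected semisimple group $G$ in the same way. Fix a maximal torus and positive roots $\Phi^+$. Every $G$-bundle on $\PP^1$ is the bundle $E_\lambda$ of a unique dominant cocharacter $\lambda$ \cite{Grothendieck}. Here the root space of $\alpha$ in $\op{ad}E_\lambda$ is $\OO(\langle\alpha,\lambda\rangle)$.

\begin{thmC}
Let $m\geq1$ and take a general fiber of the Hitchin map for $\OO(m)$-valued $G$-Higgs bundles on $\PP^1$. Its substack where the underlying bundle is $E_\lambda$ is non-empty if and only if $\langle\alpha,\lambda\rangle\leq m$ for all simple roots $\alpha$. In this case it is smooth and irreducible of dimension
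\[
m|\Phi^+|-\op{rk}G-\sum_{\alpha\in\Phi^+}\min\{m,\max\{0,\langle\alpha,\lambda\rangle-1\}\}.
\]
\end{thmC}

\begin{remark}
For vector bundles the dimension count is due to Nollau \cite{Nollau} and to Larson and Vemulapalli \cite{LV}, and the criterion for non-emptiness is in \cite{LV}. For $m=2$ and any $G$, Biswas, Garc\'ia-Prada, Hurtubise and Rayan \cite{BGHR} used the simple roots to characterize the bundles that carry a semistable Higgs field. Orthogonal splitting loci in the Prym varieties of curves of given gonality are considered by Jensen \cite{Jensen}.
\end{remark}

\section{Preliminaries on Pfaffians and Modifications}\label{section:prelim}
We work over $\CC$. The complement of a point in $\PP^2$ is the total space $S$ of $\OO_{\PP^1}(1)$, with tautological section $\tau$. A plane curve of degree $n$ avoiding this point has an equation $f=\tau^n+s_1\tau^{n-1}+\dots+s_n$ with $s_i\in H^0(\OO_{\PP^1}(i))$. These equations form an affine space $\cA$ of dimension $n(n+3)/2$. If the curve $C$ is smooth, then $3g-3=3n(n-3)/2$ and the relative dualizing sheaf of $\psi$ is $K(2)$.

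\begin{definition}
A \textbf{Pfaffian Higgs bundle} is a rank $2n$ bundle $E$ on $\PP^1$ with a symplectic form $\omega$ and a map $\phi:E\to E(1)$ which is self-adjoint for $\omega$.
\end{definition}

We identify the space of such $\phi$ with $H^0(\wedge^2E(1))$ by the rule
\begin{equation}\label{eq:wedge}
(y\wedge z)(v)=\omega(z,v)y-\omega(y,v)z.
\end{equation}
The characteristic polynomial of $\phi$ is the square of a monic polynomial $\op{Pf}_\phi\in\cA$, and the Cayley-Hamilton theorem for Pfaffians says that $\op{Pf}_\phi(\phi)=0$. The following form of the Beauville-Narasimhan-Ramanan correspondence \cite{BNR} is known; compare \cite{Beauville} and \cite{HS}.

\begin{proposition}\label{prop:bnr}
Let $f\in\cA$ define a smooth curve $C$. The functor $V\mapsto\psi_*V(1)$ identifies the stack of rank two bundles $V$ with an isomorphism $\det V\cong K$ and the stack of Pfaffian Higgs bundles with $\op{Pf}_\phi=f$.
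\end{proposition}
\begin{proof}
Rank two bundles on $C$ correspond to rank $2n$ bundles $E$ with a map $\phi:E\to E(1)$ satisfying $f(\phi)=0$. The characteristic polynomial of $\phi$ is then $f^2$. By duality for $\psi$, bilinear forms on $V(1)$ with values in $K(2)$ correspond to bilinear forms on $E$ for which $\phi$ is self-adjoint. This preserves skew-symmetry and non-degeneracy. Finally $\op{Pf}_\phi=f$ implies $f(\phi)=0$. All of this holds in families.
\end{proof}

For a rank two bundle $V$ with determinant $K$ we put
\[
\delta(V)=\max\{\chi(L):L\subset V\text{ a line subbundle}\}.
\]
This number is upper semicontinuous, and $V$ is stable if and only if $\delta(V)<0$. Note that $\chi(L)=\deg\psi_*L(1)$.

\begin{strategy}
We fix $E=E_T$ and let $\phi$ vary in the vector space $H_T=H^0(\wedge^2E_T(1))$, so that the curve varies too. First we study the general fiber of the map $H_T\to\cA$, $\phi\mapsto\op{Pf}_\phi$. Then we compute whether $\delta$ is negative at a general point of $H_T$.
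\end{strategy}

The next lemma serves the first step. The argument for dimension and smoothness is the one of \cite[Theorem A]{Nollau} and \cite{LV}.

\begin{lemma}\label{lemma:fiber}
Let $E$ be a principal bundle on $\PP^1$ under a connected reductive group and let $R$ be a representation. Put $H=H^0(E(R)\otimes\OO(m))$ and let $h:H\to\mathcal B$ be a map to an affine space given by invariant polynomials on $R$. Assume there is a family of pairs $(E_z,\phi_z)$ over a variety $Z$, with $E_z\cong E$ for all $z$, such that the induced map $Z\to\mathcal B$ is dominant with irreducible general fiber. Then for general $b$ the stack $[h^{-1}(b)/\op{Aut}E]$ is non-empty, smooth and irreducible of dimension $\dim H-h^0(\op{ad}E)-\dim\mathcal B$.
\end{lemma}
\begin{proof}
The group $\op{Aut}E$ is an extension of a Levi subgroup by a unipotent group. So it is connected, of dimension $h^0(\op{ad}E)$. After shrinking $Z$ we may assume that it is irreducible and that the scheme $Z'$ of isomorphisms $E_z\cong E$ is flat over $Z$. Then $Z'$ and the general fiber of $Z'\to\mathcal B$ are irreducible, and this map factors through $h$. In particular $h$ is dominant. Generic smoothness gives all claims except irreducibility.

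Let $\mathcal B'$ be the normalization of $\mathcal B$ in the algebraic closure of $\CC(\mathcal B)$ in $\CC(H)$. As $H$ is normal, $h$ factors through a map $H\to\mathcal B'$, whose general fiber is irreducible. The composite $Z'\to\mathcal B'$ is dominant. Hence the general fiber of $Z'\to\mathcal B$ has at least $\deg(\mathcal B'/\mathcal B)$ components, and so $\mathcal B'=\mathcal B$.
\end{proof}

\subsection{Modifications at a point}
Let $p\in C$ have local parameter $z$ and let $v,w$ be a local basis of $V$. Replacing this basis by $z^{-1}v,zw$ gives a new bundle with the same determinant. We call it a \textbf{modification} of $V$ at $p$ in the direction $v(p)$. It has the form $W_2(p)$, where $W_2\subset W_1\subset V$ are inclusions of colength one at $p$. Such chains form an irreducible surface. Each chain gives a modification, except for those with $W_2(p)=V$. The next lemma uses standard facts on maximal subbundles \cite{LNa}.

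\begin{lemma}\label{lemma:modification}
Let $C$ be a smooth plane curve of degree $n\geq4$ and let $p$ be any point of $C$. Assume $V$ is not of the form $M\oplus M$. Then a general modification $V'$ of $V$ at $p$ satisfies $\delta(V')\leq\max\{\delta(V)-1,-1\}$.
\end{lemma}
\begin{proof}
If $V$ is stable this follows from openness of stability, since $V$ occurs in the family. Assume $\delta(V)\geq0$. For a rank two bundle $W$ put $s(W)=\deg W-2\max\deg L$, with $L$ running over its line subbundles. If $W$ has finitely many maximal subbundles, a general subsheaf of colength one at $p$ contains none of them. Its invariant is then $s(W)+1$.

We have $s(V)=-2\delta(V)\leq0$, and $V$ has at most two maximal subbundles. So $s(W_1)=s(V)+1$ is negative or equal to $1$. It remains to see that $W_1$ has finitely many maximal subbundles. If $s(W_1)<0$ there is only one.

Let $s(W_1)=1$. For distinct maximal subbundles $M,M'$ the map $M\oplus M'\to W_1$ degenerates at exactly one point $q$, and $M\otimes M'(q)\cong\det W_1$. They are not isomorphic, since otherwise a combination of the two inclusions would vanish at $q$. Fix two of them, $M_1$ and $M_2$. Every further one gives a different expression $M_2\otimes M_1^{-1}\cong\OO(q_1-q_2)$. As $C$ is not hyperelliptic, there is at most one such expression.
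\end{proof}

\section{The splitting loci of a plane curve}\label{section:loci}
In this section $C$ is a smooth plane curve of degree $n\geq4$, and $V$ has rank two and determinant $K$. By \cite{Grothendieck} the symplectic bundle $E=\psi_*V(1)$ is $\bigoplus\OO(a_i)\oplus\OO(-a_i)$ with its standard form, for unique $a_1\geq\dots\geq a_n\geq0$. We write $E^{(i)}=\OO(a_1)\oplus\dots\oplus\OO(a_i)$.

\begin{lemma}\label{lemma:type}
If $V$ is stable, then it has type $T$ for some $T\subset\{1,\dots,n-1\}$.
\end{lemma}
\begin{proof}
The generic fiber of a $\phi$-invariant subbundle is a vector space over $\CC(C)$, so its rank is divisible by $n$. If $a_i-a_{i+1}\geq2$ for some $i<n$, then $E^{(i)}$ is invariant for degree reasons, which is impossible. If $a_n\geq1$, then $E^{(n)}$ is invariant and comes from a line subbundle $L$ with $\chi(L)>0$. So $a_n=0$ and we can take $T=\{i:a_i>a_{i+1}\}$.
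\end{proof}

\begin{lemma}\label{lemma:lower}
Let $V$ have type $T$ and put $c=c(T)$. There is a line subbundle $L\subset V$ with $E^{(c)}\subset\psi_*L(1)$ and $\chi(L)\geq d(T)$.
\end{lemma}
\begin{proof}
We have $\phi(E^{(c-1)})\subset E^{(c)}(1)$. This is trivial for $c=1$, and otherwise it follows from $a_{c-1}=a_{c+1}+2$. Work at the generic point of $\PP^1$. On a vector $w\in E^{(c)}$ impose, one after the other, the conditions $\phi^jw\in E^{(c-1)}$ for $j=0,\dots,c-2$. Each is a single linear equation, so there is a solution $w\neq0$.

The vectors $w,\phi w,\dots,\phi^{n-1}w$ are independent because $f$ is irreducible. The first $c-1$ of them span $E^{(c-1)}$ and the first $c$ span $E^{(c)}$. Let $L$ be the line subbundle determined by $w$. Applying $\phi^j$ to the summand $\OO(a_c)$ we get an injection
\[
E^{(c)}\oplus\bigoplus_{j=1}^{n-c}\OO(a_c-j)\longrightarrow\psi_*L(1).
\]
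The degrees on the left start at $a_1=l$. They drop by one after position $i$ exactly when $i\in T$ or $i\geq c$. Hence their sum is $d(T)$.
\end{proof}

Let $\cU^T(C)$ be the stack of all bundles of type $T$, stable or not. It is locally closed in the stack of bundles with determinant $K$. By Proposition \ref{prop:bnr} it is the quotient of the fiber of $H_T\to\cA$ over $f$ by the symplectic automorphism group of $E_T$.

\begin{proposition}\label{prop:stack}
For every $T$ the map $H_T\to\cA$ is dominant. For general $C$ the stack $\cU^T(C)$ is smooth and irreducible of dimension $3g-3-u(T)$.
\end{proposition}
\begin{proof}
For each $i\in\{1,\dots,n-1\}\setminus T$ choose a set $D_i$ of $i$ points in an unramified fiber $\psi^{-1}(x_i)$, with the $x_i$ distinct. Put $N=\OO_C(n-1)(-\sum D_i)$.

Filter $\psi_*\OO_C(n-1)$ by the polynomials of degree less than $j$ in $\tau$. The $j$-th graded piece is $\OO(n-j)$. A polynomial of degree $j-1$ with non-zero leading coefficient can vanish on $D_i$ if and only if $j>i$. So the $j$-th piece of the induced filtration of $\psi_*N$ has degree
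\[
n-j-\#\{i\notin T:j\leq i\leq n-1\}=a_j.
\]
These degrees do not increase, so the filtration splits. By duality, the bundle $V$ with $V(1)=N\oplus(N^{-1}\otimes K(2))$ has type $T$.

For general $C$ the cover $\psi$ is simply branched, so its monodromy is the full symmetric group. The choices of the $D_i$ therefore form an irreducible variety, and Lemma \ref{lemma:fiber} applies. For $E=E_T$ we have
\[
\chi(\wedge^2E(1))-\chi(\op{Sym}^2E)-\dim\cA=2n(2n-1)-n(2n+1)-\tfrac12n(n+3)=3g-3.
\]
Thus the codimension is $h^1(\op{Sym}^2E)-h^1(\wedge^2E(1))$. Now $\op{Sym}^2E$ is the sum of $\wedge^2E$ and the $\OO(\pm2a_i)$. Moreover $h^1(\OO(s))-h^1(\OO(s+1))$ is $1$ for $s\leq-2$ and $0$ otherwise. So the codimension is $u(T)$.
\end{proof}

\section{Stability of the general member}\label{section:stability}
We show that Lemma \ref{lemma:lower} is the only obstruction to stability.

\begin{definition}
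The set $T$ is \textbf{full} if it contains every $i$ with $1\leq i<c(T)$.
\end{definition}

For full $T$ we have $d(T)=nl-\binom n2=\chi(\OO_C(l-1))$. Let $r_j$ be the multiplicity of $\OO(j)$ in $E_T$. Then $r_0\geq2$ and $r_{-j}=r_j=t_j-t_{j+1}$ for $1\leq j\leq l$, where $t_{l+1}=0$. Hence for full $T$
\begin{equation}\label{eq:full}
j\geq1\text{ and }r_j=1\quad\Longrightarrow\quad r_j=r_{j+1}=\dots=r_l=1.
\end{equation}

\subsection{Full types}
Let $H^\circ\subset H_T$ be the open set where $\op{Pf}_\phi$ defines a smooth curve. It carries a family of curves $\mathcal C$ with a rank two bundle. Let $\KK=\CC(H_T)$ and denote the generic member by $(C_\KK,V_\KK)$. As in Hoppe's criterion \cite{Hoppe}, we will control subbundles by showing that the Picard group is cyclic.

\begin{proposition}\label{prop:picard}
If $T$ is full, then $\op{Pic}(C_\KK)$ is generated by $\OO(1)$.
\end{proposition}
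\begin{proof}
Write $E=E_T=\bigoplus E_j$ with $E_j=\OO(j)^{\oplus r_j}$, and let $P$ be the bundle of lines in $E$. Consider the reduced scheme of eigenvectors
\[
X=\{(\phi,\tau,[v])\in H_T\times(S\times_{\PP^1}P):\phi v=\tau v\}.
\]
On $\mathcal C$ the map $\tau-\phi$ has constant corank two, since its cokernel is a twist of the rank two bundle. So the part $X^\circ$ of $X$ over $H^\circ$ is the projective bundle of the kernel. It is smooth and irreducible of dimension $\dim H_T+2$, and
\[
\op{Pic}(X_\KK)=\op{Pic}(C_\KK)\oplus\mathbb Z\cdot\OO_P(1).
\]
It is therefore enough to prove that $\op{Pic}(P)\to\op{Pic}(X_\KK)$ is surjective.

For $-l\leq j\leq l$ let $P_j$ be the locus where $v\in E_{\geq j}\setminus E_{\geq j+1}$, and let $X_j$ be its preimage in $X$. For such $v$ we claim that the linear map $(\phi,\tau)\mapsto\phi v-\tau v$ has image $E_{\geq j-1}\cap v^\perp$. The image lies in this space because $\phi$ lowers degrees by at most one and $\omega(\phi\,\cdot,\cdot)$ is alternating. Conversely take $y\in E_{\geq j-1}\cap v^\perp$ and choose $z\in E_{-j}$ with $\omega(z,v)=1$. Then $y\wedge z$ lies in summands of $\wedge^2E(1)$ of non-negative degree, so it is the value of some $\phi\in H_T$. By (\ref{eq:wedge}) we have $\phi v=y$.

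Since $E_{\geq j-1}^\perp=E_{\geq2-j}$, the image is a hyperplane in $E_{\geq j-1}$ for $j\leq0$ and all of it for $j\geq1$. Thus $X_j$ is a vector bundle over $P_j$, and
\[
\dim X^\circ-\dim X_j=\begin{cases}r_{j-1}&j\leq0,\\ r_{j-1}+1&j\geq1.\end{cases}
\]
The open stratum $X_{-l}$ is a vector bundle over an open subset of $P$, so all its line bundles come from $P$. The strata of codimension one are the $X_{1-i}$ with $i\geq1$ and $r_i=1$. If there are none we are done.

Otherwise, by (\ref{eq:full}), these indices form an interval $b\leq i\leq l$. Let $b<i\leq l$. The component $E_{1-i}\to E_{-i}(1)$ of $\phi$ is a scalar, and it is a non-zero linear function on $H_T$. The $E_{-i}$-component of the equation $\phi v=\tau v$ shows that this function vanishes on $X_{1-i}$. So $X_{1-i}$ does not dominate $H_T$.

Hence the complement of $X_{-l}$ in $X_\KK$ contains at most one prime divisor $\Sigma$. This complement is the zero set of the section $v\mapsto v_{-l}$ of $\OO_P(1)\otimes\OO(-l)$. That line bundle has degree one on the fibers of $X_\KK\to C_\KK$, so the divisor of the section is exactly $\Sigma$. Therefore the class of $\Sigma$ also comes from $P$.
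\end{proof}

A bundle may still decompose over an extension of $\KK$. We exclude this with the following count.

\begin{lemma}\label{lemma:count}
Let $F=\bigoplus_{i=1}^n\OO(e_i)$ have degree zero, with $n\geq4$ and $0\leq e_i-e_{i+1}\leq1$. Assume that the $e_i$ are not all distinct. Then $h^0(\wedge^2F(1))>h^0(\op{Sym}^2F)$, or the same holds for $F^\vee$.
\end{lemma}
\begin{proof}
Dualizing if necessary, assume $e_1\leq-e_n$. The difference of the two sides is $\sum\Delta_i$, where
\[
\Delta_i=\#\{j>i:e_j\geq-1-e_i\}-\max\{0,2e_i+1\}.
\]
If $e_i<0$, then $\Delta_i\geq0$. If $0\leq e_i<-e_n$, then all the $2e_i+1$ values $e_i-1,\dots,-1-e_i$ occur, and again $\Delta_i\geq0$. In this range $\Delta_i>0$ as soon as a value $\geq-1-e_i$ is repeated among $e_i,\dots,e_n$.

If $e_1<-e_n$, some positive value is repeated because $\sum e_i=0$. Its first occurrence has $\Delta_i>0$. If $e_1=-e_n>0$, some value $\leq0$ is repeated. Then $\Delta_i\geq0$ also when $e_i=e_1$, and $\Delta_i>0$ for the first $i$ with $e_i=e_1-1$. If all $e_i$ vanish, the sum is $\binom n2-n>0$.
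\end{proof}

\begin{proposition}\label{prop:full}
If $T$ is full, the bundle $V$ of a general $\phi\in H_T$ satisfies $\delta(V)\leq\max\{d(T),-1\}$.
\end{proposition}
\begin{proof}
By semicontinuity it suffices to treat $V=V_\KK\otimes\overline\KK$. Assume $\delta(V)\geq0$.

Suppose that $V$ has a unique maximal subbundle. It is defined over $\KK$, so by Proposition \ref{prop:picard} it is isomorphic to some $\OO(j)$. By (\ref{eq:hilbert}) we have $j\leq l-1$. Hence $\delta(V)\leq\chi(\OO_C(l-1))=d(T)$.

Suppose that there are two. Then $\delta(V)=0$ and $V$ is their direct sum. We have to show $d(T)\geq0$. Pushing down gives a decomposition $E_T\cong F\oplus F^\vee$ into $\phi$-invariant Lagrangian subbundles with $\deg F=0$. As in Lemma \ref{lemma:type}, consecutive degrees of $F$ differ by at most one. Fix such a decomposition over $\CC$. It induces gradings
\begin{align*}
H_T&=H^0(\wedge^2F(1))\oplus H^0(F\otimes F^\vee(1))\oplus H^0(\wedge^2F^\vee(1)),\\
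\op{Lie}\op{Aut}E_T&=H^0(\op{Sym}^2F)\oplus H^0(F\otimes F^\vee)\oplus H^0(\op{Sym}^2F^\vee).
\end{align*}
The generic point of $H_T$ is conjugate to a point of the middle summand $H_0$. So $\op{Aut}E_T\times H_0\to H_T$ is dominant, and its differential is surjective at some point $(1,\phi_0)$. This differential respects the gradings. Hence $h^0(\op{Sym}^2F)\geq h^0(\wedge^2F(1))$, and likewise for $F^\vee$. By Lemma \ref{lemma:count} the degrees of $F$ are distinct. Then $l=(n-1)/2$ and $d(T)=0$.
\end{proof}

\subsection{Arbitrary types}
\begin{proposition}\label{prop:all}
For every $T$, the bundle $V$ of a general $\phi\in H_T$ satisfies $\delta(V)\leq\max\{d(T),-1\}$.
\end{proposition}
\begin{proof}
By semicontinuity one example on one smooth curve is enough. We use induction on the number of $i<c(T)$ missing from $T$, starting from Proposition \ref{prop:full}. Take such an $i$ and put $T'=T\cup\{i\}$. Then $i\leq n-3$, $c(T')=c(T)$ and $d(T')=d(T)+i$. Write $d'=d(T')$.

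Let $V'$ be a bundle of type $T'$ on a smooth curve $C$ with $\delta(V')\leq\max\{d',-1\}$. Put $E'=\psi_*V'(1)$ and $R=E'^{(i)}$. Let $L'$ be the subbundle of Lemma \ref{lemma:lower}, so that $R$ is a subbundle of $\psi_*L'(1)$. Over a general $x\in\PP^1$ choose points $p_1,\dots,p_i$ such that
\begin{equation}\label{eq:iso}
R_x\longrightarrow\bigoplus_{k=1}^iL'(1)_{p_k}\quad\text{is an isomorphism.}
\end{equation}
Perform general modifications at $p_1,\dots,p_i$ in turn. Their directions do not lie in $L'$. Call the resulting bundles $V'=V_0,V_1,\dots,V_i=V$.

\textbf{The bundle $V$ has type $T$.} Put $E=\psi_*V(1)$. At $p_k$ we may choose the basis $v_k,w_k$ of the modification so that $w_k$ generates $L'$. So $L'(-\sum p_k)$ is a subbundle of $V$. By (\ref{eq:iso}) a section of $R$ which vanishes at all $p_k$ vanishes at $x$. Therefore $R(-x)$ is an isotropic subbundle of $E$.

Take a local section at $x$ of $R^\perp\subset E'$. By (\ref{eq:iso}) we can add a section of $R$ to make all its $w_k$-coordinates vanish at $x$, and then it lies in $E$. This gives an inclusion $R^\perp/R\subset R(-x)^\perp/R(-x)$, where the second orthogonal is taken in $E$. Both sides have degree zero, so they are equal.

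Thus $E$ has a filtration with graded pieces $R(-1)$, $R^\perp/R$ and $R^\vee(1)$. Since $i\in T'$, every degree in one piece is at least every degree in the next. So the filtration splits. The first $i$ of the numbers $a_j$ have dropped by one, which means $E\cong E_T$.

\textbf{The bound on $\delta(V)$.} Lemma \ref{lemma:modification} gives $\delta(V)\leq\max\{d'-i,-1\}$ as required, provided that no $V_k$ with $k<i$ has the form $M\oplus M$. If $V'$ is stable, so are all the $V_k$. Otherwise $\delta(V')=\chi(L')=d'$.

Suppose that $V_k\cong M\oplus M$ with $k$ minimal. Then $M$ is a theta characteristic and $\delta(V_k)=0$. The first $k$ steps give $k\leq d'$. The subbundle $L'(-p_1-\dots-p_k)$ of $V_k$ gives $k\geq d'$, and so it is isomorphic to $M$. The case $k=0$ is impossible, since $T'$ has two consecutive elements and so $E'$ has a summand of multiplicity one. For $k\geq1$ recall that $C$ has gonality $n-1>k$. Hence only finitely many effective divisors $D$ of degree $k$ make $L'(-D)$ a theta characteristic. A general fiber of $\psi$ contains none of them.
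\end{proof}

\begin{proof}[Proof of Theorem A]
The first assertion is Lemma \ref{lemma:type}. If $d(T)\geq0$, then $U^T(C)$ is empty by Lemma \ref{lemma:lower}. Let $d(T)<0$. By Proposition \ref{prop:all} the stable bundles form a non-empty open subset of $H_T$. By Proposition \ref{prop:stack} this subset meets the general fiber of $H_T\to\cA$. So the stable part of $\cU^T(C)$ is non-empty, smooth and irreducible of dimension $3g-3-u(T)$. It is a $\mu_2$-gerbe over $U^T(C)$, which therefore has the same properties. There are finitely many $T$, so a general curve works for all of them.
\end{proof}

\section{The Brill-Noether loci}\label{section:bn}
\begin{proof}[Proof of Theorem B]
By (\ref{eq:hilbert}) a bundle of type $T$ has $h(T)=\sum_{t\in T}t$ independent sections. So the dimension formula follows from Theorem A. Put $l_0=\lfloor n/2\rfloor-1$. The bound in the statement equals $l_0(n-l_0)$, and we have to show that this is the maximum of $h(T)$ subject to $d(T)<0$.

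If $T$ has no consecutive elements, then $d(T)<0$ means $l\leq l_0$. We get
\[
h(T)\leq(n-1)+(n-3)+\dots+(n+1-2l)=l(n-l)\leq l_0(n-l_0),
\]
with equality for $T=\{n-1,n-3,\dots,n+1-2l_0\}$.

Now let $c=c(T)\geq2$. Let $b$ be the number of elements of $T$ above $c$, and let $\sigma$ be the sum of the $i<c$ missing from $T$. Then
\[
d(T)=n(b+c)-\binom n2-\sigma,\qquad h(T)\leq b(n-b)+\binom{c+1}2-\sigma.
\]
If $b+c\leq l_0$, then $\binom{c+1}2\leq c(n-2b-c)$, and so $h(T)\leq(b+c)(n-b-c)\leq l_0(n-l_0)$. Otherwise $b+c\geq(n-1)/2$. Eliminating $\sigma$ by means of $d(T)<0$ gives $h(T)<\binom{n-c}2-b^2$. For $c\leq(n-1)/2$ the right hand side is at most $\frac{n^2-1}4-\binom{c+1}2$. For $c\geq n/2$ it is at most $n(n-2)/8$. Both numbers are smaller than $(n^2-9)/4$.
\end{proof}

\begin{example}
Take a general plane sextic, so that $3g-3=27$. The open stratum is $T=\emptyset$, and the strata $T=\{k\}$ with $k\leq5$ have the expected dimension $27-\binom{k+1}2$. The remaining non-empty strata are:
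\[
\begin{array}{c|ccccccc}
T&\{2,1\}&\{3,1\}&\{4,1\}&\{5,1\}&\{4,2\}&\{5,2\}&\{5,3\}\\\hline
h^0(V)&3&4&5&6&6&7&8\\
\dim U^T(C)&14&13&11&8&5&4&0
\end{array}
\]
Hence $B^6(C)$, $B^7(C)$ and $B^8(C)$ have dimensions $8$, $4$ and $0$, while the expected values are $6$, $-1$ and $-9$. The single point of $B^8(C)$ is the restriction of the tangent bundle of $\PP^2$.
\end{example}

\section{Cameral curves over the projective line}\label{section:cameral}
Let $G$ be as in Theorem C, with Borel subgroup $B$, opposite Borel subgroup $B^-$, Cartan subalgebra $\mathfrak t$ and Weyl group $W$. Let $\alpha_i$ be the simple roots, $\omega_i^\vee$ the fundamental coweights and $\rho^\vee=\sum\omega_i^\vee$. The Hitchin base is $\mathcal B=\bigoplus H^0(\OO(md_i))$, where the $d_i$ are the degrees of $W$. Its dimension is $m(|\Phi^+|+\op{rk}G)+\op{rk}G$.

Pulling back $\mathfrak t\to\mathfrak t/W$ along $b\in\mathcal B$ gives the cameral curve $\widetilde C_b\to\PP^1$. Since $m\geq1$, it is smooth and connected for general $b$ \cite[\S\S4.6--4.7]{Ngo}. We construct Higgs bundles as Hecke transforms of the Hitchin section, a technique of Hausel and Hitchin \cite{HH} which Gonz\'alez \cite{Gonzalez} extended to all $G$.

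\begin{lemma}\label{lemma:opposite}
Let $e_-$ be a sum of non-zero vectors, one in each $\mathfrak g_{-\alpha_i}$. A Borel subalgebra containing an element $y\in e_-+\mathfrak b$ is opposite to $\mathfrak b$.
\end{lemma}
\begin{proof}
Write it as $\op{Ad}(\nu w)\mathfrak b$ with $\nu\in B$ unipotent and $w\in W$. Then $\op{Ad}(\nu^{-1})y$ lies in both $e_-+\mathfrak b$ and $\op{Ad}(w)\mathfrak b$. So $w\Phi^+$ contains every $-\alpha_i$, and $w$ is the longest element.
\end{proof}

\begin{proof}[Proof of Theorem C]
Put $H=H^0(\op{ad}E_\lambda\otimes\OO(m))$ and let $h:H\to\mathcal B$ be the Hitchin map. The stack in question is $[h^{-1}(b)/\op{Aut}E_\lambda]$. The map $h$ depends only on the adjoint group and $\op{Aut}E_\lambda$ is connected. So we may assume that $G$ is adjoint.

If $\langle\alpha_i,\lambda\rangle>m$, every $\phi\in H$ takes values in the maximal parabolic subalgebra attached to $\alpha_i$. Then $h(\phi)$ lifts to the quotient of $\mathfrak t$ by a proper subgroup of $W$. Its cameral curve is not integral, so $h$ is not dominant.

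Now let $n_i=m-\langle\alpha_i,\lambda\rangle\geq0$ for all $i$. The Hitchin section gives a Higgs field $\phi$ on $E_{m\rho^\vee}$ with invariants $b$. This bundle has a $B$-reduction of degree $m\rho^\vee$, in which $\phi$ locally takes values in $e_-+\mathfrak b$.

Choose an unramified point of $\widetilde C_b$ over $x\in\PP^1$. It determines a Borel subalgebra containing the regular semisimple element $\phi(x)$. Let $z$ be a local parameter at $x$. Choose a frame $\epsilon$ over $\CC[[z]]$ in which $\phi\in\mathfrak t[[z]]$ and this Borel subalgebra is $\mathfrak b^-$. By Lemma \ref{lemma:opposite} the $B$-reduction has a frame $\epsilon\nu$ with $\nu\in B^-(\CC[[z]])$ unipotent.

For a dominant cocharacter $\mu$, modify the bundle at $x$ by declaring $\epsilon z^\mu$ to be a frame. The Higgs field stays regular because it commutes with $z^\mu$. Since $z^{-\mu}\nu z^\mu\in G(\CC[[z]])$, the induced $B$-reduction of the new bundle has the frame $\epsilon\nu z^\mu$. So its degree has dropped by $\mu$.

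Do this with $\mu=\omega_i^\vee$ at $n_i$ points for each $i$, all over distinct points of $\PP^1$. We obtain a Higgs bundle with invariants $b$ and a $B$-reduction of degree $m\rho^\vee-\sum n_i\omega_i^\vee=\lambda$. As $H^1(\OO(\langle\alpha,\lambda\rangle))=0$ for all $\alpha\in\Phi^+$, this reduction splits and the bundle is $E_\lambda$.

The construction works in families. For general $b$ the choices form an open subset of a power of the irreducible curve $\widetilde C_b$. So Lemma \ref{lemma:fiber} applies. Finally
\[
\dim H-h^0(\op{ad}E_\lambda)=m\dim G-\sum_{\alpha\in\Phi^+}\min\{m,\max\{0,\langle\alpha,\lambda\rangle-1\}\},
\]
and subtracting $\dim\mathcal B$ gives the stated dimension.
\end{proof}

\end{document}
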